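\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bounded solitons with unpaired eigenvalues of the shifted nonlocal NLS and MKdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the eigenvalues of a bounded localized one- or two-soliton of the reverse space nonlocal NLS equation form complex conjugate pairs, and that this fails for $N$-solitons for every $N\geq 3$. We determine all polynomial relations among the squared eigenvalues of its bounded stationary three-solitons. We also construct bounded solitons with unpaired eigenvalues for all five shifted nonlocal reductions of the dispersive NLS and MKdV systems.
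\end{abstract}

\section{Introduction}

Nonlocal reductions of the AKNS hierarchy were introduced by Ablowitz and Musslimani \cite{AM1}, \cite{AM2}, who later added shifts to the reflected variables \cite{AM3}. Multi-soliton formulas for the reduced equations have been derived from Riemann-Hilbert problems \cite{Yang}, bilinear forms \cite{Chen}, \cite{FLAH}, and Darboux transformations \cite{MS}. For the shifted equations, G\"urses and Pekcan \cite{GP} obtained one- and two-soliton solutions and located the singularities of the one-solitons. Solutions with any number of solitons followed in \cite{LWZ}. Real shifts can be removed by a translation \cite{AMO}, \cite{Pek}, so all results below apply to the unshifted equations as well.

We consider the coupled nonlinear Schr\"odinger (NLS) system
\begin{equation}\label{NLS}
iq_t+q_{xx}-2q^2r=0,\qquad ir_t-r_{xx}+2r^2q=0,
\end{equation}
and the coupled modified Korteweg-de Vries (MKdV) system
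\begin{equation}\label{MKdV}
q_t+q_{xxx}-6qrq_x=0,\qquad r_t+r_{xxx}-6qrr_x=0.
\end{equation}
Up to a real scaling of time, these are the systems of \cite{GP} with the constant $a$ imaginary and real, respectively. Let $X=x-\frac{x_0}{2}$ and $T=t-\frac{t_0}{2}$, where $x_0,t_0\in\mathbb R$. Take distinct numbers $\lambda_1,\dots,\lambda_{2N}$ and nonzero constants $c_1,\dots,c_{2N}$, and put
\begin{equation}
w_s=c_se^{\lambda_sX+\Omega(\lambda_s)T},
\end{equation}
with $\Omega(\lambda)=i\lambda^2$ for NLS and $\Omega(\lambda)=-\lambda^3$ for MKdV. The double Wronskian $N$-soliton solution of (\ref{NLS}) or (\ref{MKdV}) \cite{Chen}, \cite{LWZ} reads, after Laplace expansion,
\begin{equation}\label{sol}
q=\frac{\tau_{N+1}}{\tau_N},\qquad r=\frac{\tau_{N-1}}{\tau_N},\qquad
\tau_n=\sum_{|S|=n}\frac{\prod_{s\in S}w_s}{\prod_{i\in S,\,j\notin S}(\lambda_i-\lambda_j)},
\end{equation}
where $S\subset\{1,\dots,2N\}$. We write $\tau=\tau_N$ and $\Pi(\lambda)=\prod_s(\lambda-\lambda_s)$. Then
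\begin{equation}\label{det}
\tau\prod_{i<j}(\lambda_j-\lambda_i)=\det\big(1,\lambda_s,\dots,\lambda_s^{N-1},w_s,\lambda_sw_s,\dots,\lambda_s^{N-1}w_s\big)_{s=1}^{2N},
\end{equation}
and
\begin{equation}\label{toda}
(\log\tau)_{XX}=-qr.
\end{equation}
The last formula is Jacobi's identity for the Hankel determinants
\[
\det\Big(\sum_s\frac{\lambda_s^{i+j}w_s}{\Pi'(\lambda_s)}\Big)_{i,j=0}^{n-1}=(-1)^{n(n-1)/2}\tau_n .
\]

We study localized solutions, so we always assume that $N$ of the $\lambda_s$ have positive real part and $N$ have negative real part. We call $\{\lambda_s\}$ the \emph{spectrum}. The eigenvalues of the scattering problem are $\zeta_s=i\lambda_s/2$. A point $\lambda_s$ is \emph{paired} if $-\bar\lambda_s$ is also in the spectrum, that is, if $\bar\zeta_s$ is also an eigenvalue. The spectrum is paired if all its points are. A solution is \emph{bounded} if $q$ and $r$ are bounded on $\mathbb R^2$. A solution of (\ref{NLS}) is \emph{stationary} if its spectrum is real. In that case we write the spectrum as
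\[
-l_N<\dots<-l_1<0<k_1<\dots<k_N .
\]
Such solutions do not travel, although they may oscillate in time.

For the local focusing equations the spectrum is always paired. The nonlocal reductions allow unpaired spectra, but these have been associated with blow-up. The one-soliton of the reverse space NLS equation blows up whenever $k_1\neq l_1$ \cite{AM1}, \cite{GP}. Genoud \cite{Gen} used this to prove instability, and Rybalko and Shepelsky \cite{RS} continued solutions beyond such singularities. Yang \cite{Yang} reported that stationary two-solitons also collapse whenever the spectrum is not paired, and did not examine three or more solitons. To our knowledge, no bounded localized soliton with an unpaired spectrum has been given for these equations.

We show that such solitons exist, and that for the focusing reverse space NLS equation they first appear at $N=3$. One of them has
\begin{equation}\label{numbers}
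(k_1^2,k_2^2,k_3^2)=(999,1000,1001),\qquad (l_1^2,l_2^2,l_3^2)=(998,1000,1002).
\end{equation}
Section 2 lists the equations and the constraints on the parameters. Section 3 gives necessary conditions for boundedness and then treats $N\leq2$, $N=3$, and general $N$ in turn.

\section{Shifted nonlocal reductions}

Regard $q$ and $r$ in (\ref{sol}) as functions $q[\lambda;w]$ and $r[\lambda;w]$. They are invariant under permutations of the index $s$, and
\begin{equation}\label{sym}
q[\lambda;\rho w]=\rho\,q[\lambda;w],\qquad q[-\lambda;w]=-q[\lambda;w],\qquad q[\lambda;1/w]=-r[\lambda;w].
\end{equation}
The third identity follows by replacing $S$ with its complement, which gives
\begin{equation}\label{dual}
\tau_n[\lambda;1/w]=(-1)^n\,\tau_{2N-n}[\lambda;w]\Big/\prod_sw_s .
\end{equation}
Let $\sigma=\pm1$. In each case below, the constraint implies that the reflection in the reduction formula, together with conjugation where present, maps $w_s$ to a fixed multiple of $1/w_{s'}$ for an involution $s\mapsto s'$. The reduction formula then follows from (\ref{sym}). For NLS the constraints are the usual symmetries of the scattering data \cite{Yang}, \cite{RS}. By an $N$-soliton of a reduced equation we mean (\ref{sol}) subject to the corresponding constraint.

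\subsection{Shifted nonlocal NLS equations}

\noindent\textbf{i)} $r(x,t)=\sigma\bar q(x_0-x,t)$. This gives the complex reverse space equation
\begin{equation}\label{N1}
iq_t+q_{xx}-2\sigma q^2\,\bar q(x_0-x,t)=0,
\end{equation}
with the constraint $\lambda_{s'}=\bar\lambda_s$, $\bar c_sc_{s'}=-\sigma$. A real $\lambda_s$ requires the focusing sign $\sigma=-1$ and $|c_s|=1$. The stationary one-solitons are the localized Type 2 solutions of \cite{GP}.

\medskip
\noindent\textbf{ii)} $r(x,t)=\sigma q(x_0-x,t_0-t)$. This gives the real reverse space-time equation
\begin{equation}\label{N2}
iq_t+q_{xx}-2\sigma q^2\,q(x_0-x,t_0-t)=0,
\end{equation}
with the constraint $c_s^2=-\sigma$.

\medskip
\noindent\textbf{iii)} $r(x,t)=\sigma q(x,t_0-t)$. This gives the real reverse time equation
\begin{equation}\label{N3}
iq_t+q_{xx}-2\sigma q^2\,q(x,t_0-t)=0,
\end{equation}
with the constraint $\lambda_{s'}=-\lambda_s$, $c_sc_{s'}=\sigma$.

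\subsection{Shifted nonlocal MKdV equations}

\noindent\textbf{i)} $r(x,t)=\sigma q(x_0-x,t_0-t)$. This gives the real reverse space-time equation
\begin{equation}\label{M1}
q_t+q_{xxx}-6\sigma qq_x\,q(x_0-x,t_0-t)=0,
\end{equation}
with the constraint $c_s^2=-\sigma$.

\medskip
\noindent\textbf{ii)} $r(x,t)=\sigma\bar q(x_0-x,t_0-t)$. This gives the complex reverse space-time equation
\begin{equation}\label{M2}
q_t+q_{xxx}-6\sigma qq_x\,\bar q(x_0-x,t_0-t)=0,
\end{equation}
with the constraint $\lambda_{s'}=\bar\lambda_s$, $\bar c_sc_{s'}=-\sigma$.

\medskip
As in \cite{GP}, the word ``real'' means that the reduction has no conjugation; $q$ is complex valued. The remaining four equations of \cite{GP} need the non-dispersive values of $a$ and are not considered here.

\section{Bounded soliton solutions}

\subsection{Necessary conditions}

\begin{lemma}\label{limit}
Every real zero of $\tau$ is a singular point of the solution. Suppose that the solution is bounded. Let $\tilde\tau$ be the denominator of a solution of the form (\ref{sol}), possibly with fewer solitons, and suppose that
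\[
e^{L_m(X,T)}\,\tau(X+vT+X_m,\,T+T_m)\to\tilde\tau(X,T)
\]
locally uniformly for $X\in\mathbb C$, $T\in\mathbb R$, where $v,X_m,T_m$ are real and the $L_m$ are affine. Then $\tilde\tau$ has no real zeros.
\end{lemma}

\begin{proof}
For fixed $T$ the function $\tau$ is entire in $X$. It is not identically zero, since the term with $S=\{s:\Re\lambda_s>0\}$ dominates as $X\to+\infty$. By (\ref{toda}), a zero of $\tau$ is a double pole of $qr$. If $|qr|\leq C$, then $|(\log\tilde\tau)_{XX}|\leq C$ at all real points where $\tilde\tau\neq0$. This excludes real zeros of $\tilde\tau$ for the same reason.
\end{proof}

\begin{proposition}\label{stat}
Consider a stationary $N$-soliton of (\ref{NLS}) such that $\tau$ has no real zeros.
\begin{itemize}
\item[(a)] We have $\sum_jk_j^2=\sum_jl_j^2$.
\item[(b)] If $|c_s|=1$ for all $s$, then
\begin{equation}\label{rules}
\sum_{j\ \mathrm{odd}}k_j^2=\sum_{j\ \mathrm{odd}}l_j^2,\qquad \sum_{j\ \mathrm{even}}k_j^2=\sum_{j\ \mathrm{even}}l_j^2 .
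\end{equation}
\item[(c)] If $|c_s|=1$ for all $s$ and the solution is bounded, then the differences $\lambda_i^2-\lambda_j^2$ span a space of dimension at most $N-1$ over $\mathbb Q$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose a continuous argument of $\tau$ on $\mathbb R^2$ and follow it around the rectangle $[-R,R]\times[0,T]$. For large $R$, a single term of $\tau$ dominates on each of the sides $X=\pm R$, uniformly in time. As time goes from $0$ to $T$, the argument therefore changes by $T\sum k_j^2+O(1)$ on $X=R$ and by $T\sum l_j^2+O(1)$ on $X=-R$.

At a fixed time, $\Re\tau$ is a real combination of at most $\binom{2N}{N}$ real exponentials in $X$. It either vanishes identically or has fewer than $\binom{2N}{N}$ zeros. So the argument changes by at most $\pi\binom{2N}{N}$ on each of the other two sides. Letting $T\to\infty$ proves (a).

(b) We use the known orthogonality of scaled Cauchy matrices with interlacing nodes (see \cite{Fas}), in the following form. Order the spectrum increasingly. For a polynomial $p$ of degree less than $N$, let $u(p)$ and $v(p)$ be the vectors with entries $p(\lambda_s)|\Pi'(\lambda_s)|^{-1/2}$ for even and for odd $s$, respectively. Both $u$ and $v$ are isomorphisms onto $\mathbb C^N$. On the real line $|p|^2$ is a polynomial of degree at most $2N-2$, so
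\[
\sum_s\frac{|p(\lambda_s)|^2}{\Pi'(\lambda_s)}=0 .
\]
The signs of $\Pi'(\lambda_s)$ alternate. Hence $v=Ou$ for a constant unitary matrix $O$.

Let $W_e$ and $W_o$ be the diagonal matrices of the numbers $w_s(0,T)$ with even and with odd $s$. The matrix $U(T)=O^{-1}W_o^{-1}OW_e$ is unitary. Suppose that $Uu(Q)=u(Q)$ with $Q\ne0$, and define $P$ by $u(P)=W_eu(Q)$. Then $v(P)=W_ov(Q)$. Thus $P(\lambda_s)=w_sQ(\lambda_s)$ for all $s$, and (\ref{det}) gives $\tau(0,T)=0$, contrary to the hypothesis.

So $1$ is never an eigenvalue of $U(T)$. The sum of the arguments of its eigenvalues, taken in $(0,2\pi)$, is then a bounded continuous argument of
\[
\det U(T)=\mathrm{const}\cdot\exp\Big(iT\sum_s(-1)^s\lambda_s^2\Big).
\]
Hence $\sum_s(-1)^s\lambda_s^2=0$. The points $k_j$ and $-l_j$ have the indices $N+j$ and $N+1-j$, so $\sum_j(-1)^j(k_j^2-l_j^2)=0$. With (a) this gives (\ref{rules}).

(c) Otherwise there are indices $s_0,\dots,s_N$ for which the $N$ numbers $\lambda_{s_j}^2-\lambda_{s_0}^2$ are rationally independent. By Kronecker's theorem and compactness, there are times $T_m$ such that $w_s(0,T_m)\to\tilde c_s$ for all $s$, with $\tilde c_{s_0}=\dots=\tilde c_{s_N}$. Then $\tau(X,T+T_m)$ tends to the function $\tilde\tau$ with the constants $\tilde c_s$. In the determinant (\ref{det}) for $\tilde\tau(0,0)$, subtract $\tilde c_{s_0}$ times the first $N$ columns from the last $N$ columns. This produces a zero block of size $(N+1)\times N$. So $\tilde\tau(0,0)=0$, contrary to Lemma \ref{limit}.
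\end{proof}

A general spectrum splits into groups of solitons with a common velocity.

\begin{proposition}\label{lines}
Consider a bounded $N$-soliton of (\ref{NLS}), with $\lambda_s=\alpha_s+i\beta_s$. Then for every real $\beta$,
\begin{equation}\label{linerule}
\sum_{\beta_s=\beta}\operatorname{sgn}\alpha_s=0,\qquad \sum_{\beta_s=\beta}\alpha_s|\alpha_s|=0 .
\end{equation}
\end{proposition}

\begin{proof}
On the ray $X=vT$, $T\to+\infty$, the growth rate of $|w_s|$ is $\alpha_s(v-2\beta_s)$. For all but finitely many $v$ these rates are distinct and nonzero; call them $\gamma_1>\dots>\gamma_{2N}$. One term dominates each $\tau_n$, so $|q|$ is of exact order $e^{\gamma_{N+1}T}$ and $|r|$ is of exact order $e^{-\gamma_NT}$. Boundedness forces exactly $N$ rates to be positive. When $v$ crosses $2\beta$, only the rates with $\beta_s=\beta$ change sign. This proves the first identity.

Let $J=\{s:\beta_s=\beta\}$ have $2n>0$ elements, and put $\xi=X-2\beta T$. For $s\in J$,
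\begin{equation}\label{boost}
w_s=e^{i(\beta\xi+\beta^2T)}\,c_se^{\alpha_s\xi+i\alpha_s^2T}.
\end{equation}
For fixed $\xi$ and $T\to+\infty$, each of the other $w_s$ grows or decays exponentially. Let $J_+$ and $J_-$ be the two sets of indices. By the first part, $|J_+|=N-n$. The leading terms of $\tau$ thus have $S=J_+\cup I$, with $I\subset J$ and $|I|=n$. Up to the exponential of an affine function, their sum is the denominator $\tilde\tau(\xi,T)$ of the stationary $n$-soliton with spectrum $\{\alpha_s\}_{s\in J}$ and constants
\[
\tilde c_s=c_s\prod_{j\in J_+}(\lambda_j-\lambda_s)\Big/\prod_{j\in J_-}(\lambda_s-\lambda_j).
\]
Choose $T_m\to\infty$ with $e^{i\alpha_s^2T_m}\to1$ for all $s\in J$. By Lemma \ref{limit}, $\tilde\tau$ has no real zeros. Proposition \ref{stat}(a) now gives the second identity.
\end{proof}

\subsection{One- and two-soliton solutions}

\begin{theorem}\label{small}
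Let $N\leq2$. Every bounded $N$-soliton of (\ref{N1}) or (\ref{N2}) has a paired spectrum. Every stationary $N$-soliton of these equations with an unpaired point has a singularity in $\mathbb R^2$.
\end{theorem}

\begin{proof}
In the stationary case $|c_s|=1$, and for $N\leq2$ the relations (\ref{rules}) say that $k_j=l_j$. This proves the second statement.

Now let the solution be bounded. By (\ref{linerule}), each horizontal line contains an even number of points of the spectrum, and if it contains exactly two they are paired. The only other case is that of four points on one line. For (\ref{N1}) this line must be the real axis, so the solution is stationary. For (\ref{N2}) we have $|c_s|=1$, and (\ref{boost}) reduces $\tau$ to the stationary case.
\end{proof}

For $N=2$ the second statement proves the collapse reported in \cite{Yang}.

\subsection{Three-soliton solutions}

Suppose that a bounded three-soliton of (\ref{N1}) has a non-real point in its spectrum. By (\ref{linerule}) and the symmetry $\lambda\mapsto\bar\lambda$, the spectrum lies on three horizontal lines with two points on each, so it is paired. Hence a bounded three-soliton with an unpaired point must be stationary, and by (\ref{rules})
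\begin{equation}\label{three}
k_2^2=l_2^2,\qquad k_1^2+k_3^2=l_1^2+l_3^2 .
\end{equation}
These relations no longer force pairing.

To prove that a solution is bounded we establish the estimate
\begin{equation}\label{U}
|\tau|\geq\delta\prod_s(1+|w_s|)\quad\text{on }\mathbb R^2,\qquad\delta>0 .
\end{equation}
The product dominates every monomial in $\tau_{N\pm1}$. So (\ref{U}) implies that $q$ and $r$ are smooth and bounded. At each time they also decay exponentially as $|X|\to\infty$, because then $N$ of the $w_s$ grow and the other $N$ decay.

\begin{lemma}\label{open}
Consider a stationary solution with data $(\lambda_s,c_s)$ such that $\inf|\tau|>0$ on every strip $|X|\leq R$. Then (\ref{U}) holds. Moreover it holds, with one constant $\delta$, for the functions $\tau[z;w]$ with $w_s=c_s'e^{z_sX+i\lambda_s^2T}$ and all $(z,c')$ in a complex neighborhood of $(\lambda,c)$.
\end{lemma}

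\begin{proof}
For $\pm X\geq R$ with $R$ large, the term with $S=\{s:\pm\lambda_s>0\}$ dominates $\tau$ and is comparable with $\prod_s(1+|w_s|)$. This is uniform in $T$ and in $(z,c')$ near $(\lambda,c)$. On the strip $|X|\leq R$ the product is bounded. There $\tau$ depends continuously on $(z,c')$, uniformly in $T$, because the frequencies $\lambda_s^2$ are kept fixed.
\end{proof}

We take the spectrum in two small groups near $\pm1$. This is the regime in which trains of NLS solitons are approximated by the complex Toda chain \cite{GKUE}. We need a bound for all times, so we estimate $\tau$ directly.

\begin{theorem}\label{construct}
Let $a_1<a_2=0<a_3$ and $b_1<b_2=0<b_3$ be integers with $a_1+a_3=b_1+b_3$, and let $\eta=\pm1$. Put
\begin{equation}
f_a(\theta)=1+\frac{a_3e^{ia_1\theta}-\eta\,a_1e^{ia_3\theta}}{a_3-a_1},
\end{equation}
define $f_b$ in the same way, and let $F=f_a\bar f_b$. Suppose that $\Re F(\theta)>0$ for all real $\theta$. Consider the stationary three-soliton with
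\[
k_j^2=1+\varepsilon a_j,\qquad l_j^2=1+\varepsilon b_j,
\]
with the constants $(-1,1,-\eta)$ at $(k_1,k_2,k_3)$ and $(1,-1,\eta)$ at $(-l_1,-l_2,-l_3)$. For all small $\varepsilon>0$ it satisfies (\ref{U}). It is a bounded solution of both (\ref{N1}) and (\ref{N2}) with $\sigma=-1$.
\end{theorem}

\begin{proof}
The constraints for both equations hold because the $\lambda_s$ are real and $c_s=\pm1$. In each of the twenty terms of $\tau$, keep the time dependence and make the replacements
\begin{gather*}
k_i-k_j\to\tfrac{\varepsilon}{2}(a_i-a_j),\qquad l_i-l_j\to\tfrac{\varepsilon}{2}(b_i-b_j),\qquad k_i+l_j\to2,\\
e^{k_jX}\to e^X,\qquad e^{-l_jX}\to e^{-X}.
\end{gather*}
Call the result the model term. Each true term equals its model term times $e^{\rho}$, where $\rho$ is real and independent of $T$, and
\begin{equation}\label{rho}
|\rho|\leq C\varepsilon(1+|X|).
\end{equation}

We now add the model terms. Put $\theta=\varepsilon T$, $\gamma=a_1a_3b_1b_3>0$, and $\Theta=T\sum k_j^2=T\sum l_j^2$. The two sets $S$ that contain all or none of the $k_j$ contribute $2^{-9}\eta e^{i\Theta}e^{\pm3X}$.

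If $S$ consists of $k_i$ and the two points $-l_m$ with $m\neq j$, the denominator of the model term is
\[
2\varepsilon^4\prod_{m\neq i}(a_i-a_m)\prod_{m\neq j}(b_j-b_m).
\]
With $(c_1,c_2,c_3)=(-1,1,-\eta)$ we have
\[
\sum_{i=1}^3\frac{c_ie^{ia_i\theta}}{\prod_{m\neq i}(a_i-a_m)}=\frac{f_a(\theta)}{a_1a_3},
\]
and likewise for $b$. So these nine sets contribute $\eta e^{i\Theta}Fe^{-X}/(2\gamma\varepsilon^4)$. In the same way their complements contribute $\eta e^{i\Theta}\bar Fe^{X}/(2\gamma\varepsilon^4)$.

Multiply all terms by $2\eta\gamma\varepsilon^4e^{-i\Theta}$. The sum $\Phi$ of the model terms and the sum $\Lambda$ of their moduli become
\begin{equation}\label{model}
\Phi=Fe^{-X}+\bar Fe^{X}+\frac{\gamma\varepsilon^4}{128}\cosh3X,\qquad
\Lambda=8\cosh X+\frac{\gamma\varepsilon^4}{128}\cosh3X .
\end{equation}
Since $F$ is periodic and $|F|\le4$, the number $\mu=\min\Re F$ lies in $(0,4]$. Therefore
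\begin{equation}\label{positive}
\Re\Phi\geq\frac{\mu}{4}\,\Lambda\quad\text{on }\mathbb R^2 .
\end{equation}

For $|X|\leq\varepsilon^{-1/2}$, (\ref{rho}) shows that the sum of the true terms differs from $\Phi$ by $O(\varepsilon^{1/2})\Lambda$. Its real part is thus at least $\mu\Lambda/8$ for small $\varepsilon$. For $|X|\geq\varepsilon^{-1/2}$, compare the other nineteen true terms with the one whose model is proportional to $e^{3|X|}$. The sum of their moduli, divided by its modulus, is at most
\[
C'\varepsilon^{-4}e^{-2|X|+2C\varepsilon(1+|X|)},
\]
which is less than $\frac12$ for small $\varepsilon$. Both bounds are uniform in $T$, so Lemma \ref{open} gives (\ref{U}).
\end{proof}

By Lemma \ref{open}, the solution of (\ref{N1}) stays bounded under all small changes of the six phases $\arg c_s$. Also, the scaling $q\mapsto Kq(KX,K^2T)$ with $K>0$ multiplies the spectrum by $K$ and preserves (\ref{U}).

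\medskip
\noindent\textbf{Example 1.} Take $a=(-1,0,1)$, $b=(-2,0,2)$, and $\eta=-1$. Then $f_a=1-i\sin\theta$, $f_b=1-i\sin2\theta$, $\gamma=4$, and
\[
\Re F=1+\sin\theta\sin2\theta\geq1-\frac{4}{3\sqrt3}>0.23 .
\]
We check that $\varepsilon=10^{-3}$ is small enough. Each of the nine factors in a denominator differs from its model by a factor whose logarithm has modulus at most $1.01\varepsilon$. Every partial sum of the numbers $\lambda_s-\operatorname{sgn}\lambda_s$ has modulus at most $1.6\varepsilon$. So $|\rho|\leq\varepsilon(10+1.6|X|)$. For $|X|\leq18$ this gives $|e^\rho-1|<0.04$, while $\mu/4>0.057$ in (\ref{positive}). For $|X|\geq18$ the ratio in the last step of the proof is at most $257\cdot10^{12}e^{0.02-1.99|X|}<0.1$.

Scaling with $K^2=1000$ gives the spectrum (\ref{numbers}), with the constants $(-1,1,1)$ and $(1,-1,-1)$. This solution is smooth, bounded, and $2\pi$-periodic in time, and four points of its spectrum are unpaired. The lack of pairing is visible in its tails: $|q|$ is of exact order $e^{-\sqrt{999}\,|X|}$ as $X\to-\infty$ and $e^{-\sqrt{998}\,|X|}$ as $X\to+\infty$.

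\medskip
The next theorem shows that no further polynomial relation can be added to (\ref{three}), even though almost no spectrum satisfying (\ref{three}) carries a bounded solution.

\begin{theorem}\label{zariski}
Let $\mathcal B\subset\mathbb R^6$ be the set of vectors $(k_1^2,k_2^2,k_3^2,l_1^2,l_2^2,l_3^2)$ for which (\ref{N1}) with $\sigma=-1$ has a bounded stationary three-soliton. Let $\mathcal L$ be the four-dimensional subspace defined by (\ref{three}). Then $\mathcal B$ is a subset of $\mathcal L$ of measure zero, and every polynomial that vanishes on $\mathcal B$ vanishes on $\mathcal L$.
\end{theorem}

\begin{proof}
We have $\mathcal B\subset\mathcal L$ by Proposition \ref{stat}(b). The linear forms $k_1^2-k_2^2$, $k_3^2-k_2^2$, $l_1^2-k_2^2$ are independent on $\mathcal L$. By Proposition \ref{stat}(c), their values at each point of $\mathcal B$ are rationally dependent. So $\mathcal B$ lies in countably many hyperplanes of $\mathcal L$. We prove the last statement in three steps.

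\emph{Step 1.} For all large odd $m$, for $n=m\pm2$, and for all odd $j\geq1$, the numbers $v_j=j\pi n/(2m)$ satisfy
\begin{equation}\label{vj}
|\sin v_j|\geq\sin\frac{\pi}{2m},\qquad v_j|\sin v_j|>1 .
\end{equation}
Indeed $|\sin v_j|=|\cos(j\pi/m)|$, which gives the first inequality. In the ranges $j\leq m/4$, $m/4<j\leq0.45m$, and $j>0.45m$, the product $v_j|\sin v_j|$ is at least
\[
\frac{\pi n}{2\sqrt2\,m},\qquad \frac{\pi n}{8}\cos(0.45\pi),\qquad 0.225\,\pi n\sin\frac{\pi}{2m},
\]
respectively. As $m\to\infty$ these tend to $\pi/(2\sqrt2)$, $\infty$, and $0.1125\pi^2$, all greater than $1$.

\emph{Step 2.} Fix a large odd $m$ and let $n=m+2$, so that (\ref{vj}) also holds with $m$ and $n$ exchanged. For odd $M$ put $A=mM$, $B=nM$, and
\[
a=(1-A,\,0,\,1+A),\qquad b=(1-B,\,0,\,1+B),\qquad\eta=1 .
\]
We claim that $\Re F>0$ for all large odd $M$. Here $f_a=1+e^{i\theta}(\cos A\theta-iA^{-1}\sin A\theta)$, so
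\[
\Re F=(\cos\theta+\cos A\theta)(\cos\theta+\cos B\theta)+\Big(\sin\theta+\frac{\sin A\theta}{A}\Big)\Big(\sin\theta+\frac{\sin B\theta}{B}\Big).
\]
This function is even and $\pi$-periodic, so we may take $0\leq\theta\leq\pi/2$. Let $C_0,C_1,C_2$ be the cosines and $S_0,S_1,S_2$ the sines of $\theta/2$, $A\theta/2$, $B\theta/2$. Then
\begin{equation}\label{half}
\tfrac14\Re F=(C_0C_1C_2)^2+(S_0S_1S_2)^2+S_0C_0\Big(\frac{S_1C_1}{A}+\frac{S_2C_2}{B}\Big)+\frac{S_1C_1S_2C_2}{AB}.
\end{equation}

Suppose that $\Re F(\theta)\leq0$ at points $\theta=\theta_M$ along a sequence $M\to\infty$. The last two terms of (\ref{half}) tend to zero and $C_0^2\geq\frac12$, so $C_1C_2\to0$. Passing to a subsequence and exchanging $m$ and $n$ if necessary, we may assume that $C_1\to0$. Then $A\theta=j\pi+o(1)$ for some odd $j=j_M\geq1$, and $B\theta/2=v_j+o(1)$. In particular $MS_0\geq M\theta/\pi$ stays away from zero.

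Drop the first term of (\ref{half}) and divide by $S_0^2$. The remaining terms that contain $C_1$ tend to zero, and $S_1^2\to1$. Since $C_0/S_0\leq2/\theta$, we obtain
\[
0\geq S_2^2-\frac{2|S_2|}{B\theta}+o(1)=|\sin v_j|\Big(|\sin v_j|-\frac1{v_j}\Big)+o(1).
\]
By (\ref{vj}), and because $1/v_j\to0$ as $j\to\infty$, the last product has a positive lower bound independent of $j$. This contradiction proves the claim.

\emph{Step 3.} Use the linear coordinates $(\kappa,h,g,g')$ on $\mathcal L$ given by
\[
k_2^2=l_2^2=\kappa,\qquad k_{1,3}^2=\kappa+h\mp g,\qquad l_{1,3}^2=\kappa+h\mp g' .
\]
By Step 2, Theorem \ref{construct}, and scaling, $\mathcal B$ contains a nonempty open subset of the plane $g=mMh$, $g'=(m+2)Mh$. A polynomial that vanishes on $\mathcal B$ vanishes on this plane. Since this holds for infinitely many $M$, it vanishes on the hyperplane $mg'=(m+2)g$. Since that holds for infinitely many $m$, it vanishes on $\mathcal L$.
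\end{proof}

\subsection{$N$-soliton solutions}

We combine solutions whose spectra are far apart.

\begin{lemma}\label{glue}
Let $\lambda'$ and $\lambda''$ be spectra with $2N'$ and $2N''$ points. Form the spectrum
\begin{itemize}
\item[(a)] $\lambda'\cup K\lambda''$ with $K\to+\infty$, or
\item[(b)] $(z'+i\beta)\cup(z''-i\beta)$ with $\beta\to+\infty$, $z'\to\lambda'$, and $z''\to\lambda''$.
\end{itemize}
Then a suitable scalar multiple of its polynomial $\tau_{N'+N''}$ in the variables $(w',w'')$ converges coefficientwise to $\tau_{N'}[\lambda';w']\,\tau_{N''}[\lambda'';w'']$.
\end{lemma}

\begin{proof}
Let $S$ contain $N'+d$ points of the first group and $N''-d$ points of the second. Its denominator in (\ref{sol}) has $2N'N''+2d^2$ factors that join the two groups, and $N''^2-d^2$ factors within the second group. So it is of order $K^{2N'N''+N''^2+d^2}$ in case (a) and $\beta^{2N'N''+2d^2}$ in case (b). The terms with $d\neq0$ are therefore negligible.

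For $d=0$ the product of the joining factors is asymptotic to
\[
(-1)^{N'N''}\prod_s(K\lambda_s'')^{N'}\ \text{ in case (a)},\qquad (2\beta)^{2N'N''}\ \text{ in case (b)}.
\]
These expressions do not depend on $S$. The other factors are those of $\tau_{N'}\tau_{N''}$, up to the common factor $K^{N''^2}$ in case (a).
\end{proof}

Every monomial is bounded by $\prod_s(1+|w_s|)$. Hence, if each of the two groups satisfies (\ref{U}) with a constant independent of $K$ or $\beta$, their union satisfies (\ref{U}) for large $K$ or $\beta$.

\begin{theorem}\label{general}
Let $N\geq3$.
\begin{itemize}
\item[(a)] Equation (\ref{N1}) with $\sigma=-1$, and equations (\ref{N2}) and (\ref{M1}) with $\sigma=\pm1$, have bounded $N$-solitons with at least $4\lfloor N/3\rfloor$ unpaired points in the spectrum.
\item[(b)] Equations (\ref{N1}), (\ref{N3}), and (\ref{M2}) with $\sigma=\pm1$ have bounded $2N$-solitons with at least $8\lfloor N/3\rfloor$ unpaired points in the spectrum.
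\end{itemize}
\end{theorem}

\begin{proof}
(a) The one-soliton with spectrum $(1,-1)$ and constants $(1,-1)$ has $\tau=e^{iT}\cosh X$, so it satisfies (\ref{U}). Take $\lfloor N/3\rfloor$ copies of Example 1 and $N-3\lfloor N/3\rfloor$ copies of this one-soliton. Join them one at a time by Lemma \ref{glue}(a). Scaling a group does not change the set of values of its vector $w$ on $\mathbb R^2$, so (\ref{U}) is preserved at each step. We obtain a stationary $N$-soliton that satisfies (\ref{U}), has constants $c_s=\pm1$, and has a real spectrum $\{\nu_s\}$ with $4\lfloor N/3\rfloor$ unpaired points. It solves (\ref{N1}) and (\ref{N2}) with $\sigma=-1$.

We now transfer this solution to the MKdV system. For large $\beta$, let $z_s$ be the root near $\nu_s$ of
\begin{equation}\label{zs}
z^2+\frac{i(z-z^3)}{3\beta}=\nu_s^2 .
\end{equation}
It exists and tends to $\nu_s$ as $\beta\to\infty$, because $\nu_s\neq0$. Put $\lambda_s=z_s+i\beta$, $\xi=X+(3\beta^2-1)T$, and $T'=-3\beta T$. Expanding $\lambda_s^3$ gives
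\[
\lambda_sX-\lambda_s^3T=i(\beta X+\beta^3T)+z_s\xi+i\nu_s^2T' .
\]
The first term is a phase common to all $w_s$, and $\lambda_i-\lambda_j=z_i-z_j$. By Lemma \ref{open}, the MKdV solution with the data $(\lambda_s,c_s)$ satisfies (\ref{U}), uniformly for large $\beta$. If $\nu_s$ is unpaired, so is $\lambda_s$ for large $\beta$. This solution satisfies (\ref{M1}) with $\sigma=-1$. Multiplying all $c_s$ by $i$ gives solutions of (\ref{N2}) and (\ref{M1}) with $\sigma=1$.

(b) As the first group take the data $(z_s+i\beta,c_s)$, where $z_s=\nu_s$ for NLS and $z_s$ is given by (\ref{zs}) for MKdV. It satisfies (\ref{U}) uniformly for large $\beta$, by (\ref{boost}) for NLS and by the proof of (a) for MKdV. As the second group take
\[
(\bar z_s-i\beta,\,-\sigma/\bar c_s)\ \text{ for (\ref{N1}) and (\ref{M2})},\qquad(-z_s-i\beta,\,\sigma/c_s)\ \text{ for (\ref{N3})}.
\]
The union satisfies the constraints of Section 2. Up to a common sign and possibly conjugation, the variables of the second group are the reciprocals of those of the first group at the reflected point. By (\ref{dual}), the second group satisfies (\ref{U}) with the same constant. Lemma \ref{glue}(b) gives (\ref{U}) for the union when $\beta$ is large. Finally, $\lambda$ and $-\bar\lambda$ have the same imaginary part, so no point of one group is paired with a point of the other.
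\end{proof}

\section{Conclusion}

For the focusing reverse space NLS equation and for the real reverse space-time NLS equation, shifted or not, bounded localized $N$-solitons with unpaired eigenvalues exist if and only if $N\geq3$. For the first equation, the relations (\ref{three}) generate all polynomial relations among the squared eigenvalues of bounded stationary three-solitons. All five dispersive shifted nonlocal NLS and MKdV equations have bounded solitons with unpaired eigenvalues, for both signs of the nonlinearity.

Two questions remain open. For (\ref{N3}), (\ref{M1}), (\ref{M2}), and (\ref{N1}) with $\sigma=1$, we have not determined the least number of solitons for which such solutions exist. Also, each of our solutions keeps at least one conjugate pair of eigenvalues, and we do not know whether a bounded soliton can have none.

\end{document}
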